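\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
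\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Greedy Edge-Walks on Characteristic Imset Polytopes]{On Greedy Edge-Walks and the Diameter of Characteristic Imset Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Score-based causal discovery is a linear program over the characteristic imset polytope $\CIM_p$, of dimension $2^p-p-1$, and several standard algorithms are walks along its edges. We determine, up to a constant factor, how many steps a greedy edge-walk needs. We give a rule that, for every score and every starting DAG, improves the score at each step and reaches a global optimum within $4p-4$ steps. No rule can guarantee fewer than $p-1$. The upper bound holds on the convex hull of any set of characteristic imsets. In particular, it proves Restadh's conjecture that the faces $\CIM_G$ with a fixed skeleton have linear diameter, whereas edge reversals can need quadratically many steps. We also show that the diameter of $\CIM_p$, previously bounded by $2p-2$, is exactly $4$ for all $p\geq 8$, and that asymptotically almost all pairs of its vertices are adjacent.
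\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

For a directed acyclic graph (DAG) $\GG$ on the nodes $[p]\coloneqq\{1,\dots,p\}$, write $\pa_\GG(i)$ for the set of parents of $i$ and $\fa_\GG(i)\coloneqq\pa_\GG(i)\cup\{i\}$ for its \emph{family}. The \emph{characteristic imset} of Studen\'y, Hemmecke and Lindner \cite{SHL10} is the vector with coordinates
\begin{equation}
\label{eq: imset}
c_\GG(S)\coloneqq\left|\{i\in S\colon S\subseteq\fa_\GG(i)\}\right|,\qquad S\subseteq[p],\ |S|\geq 2.
\end{equation}
It is a $0/1$-vector, since two nodes cannot be parents of each other. Every set $\fD$ of DAGs on $[p]$ gives a polytope
\[
\CIM_\fD\coloneqq\conv\left(c_\GG\colon\GG\in\fD\right).
\]
Taking all DAGs gives the \emph{characteristic imset polytope} $\CIM_p$, and taking those with skeleton $G$ gives its face $\CIM_G$. Other choices give the chordal graph polytope \cite{LR23} and the polytopes of DAGs with bounded in-degree \cite{CHC26}. The vertices correspond to Markov equivalence classes (MECs), and the usual scores, such as the Bayesian information criterion (BIC), are affine functions of $c_\GG$ \cite{SHL10}.

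Linusson, Restadh and Solus showed that the Greedy Equivalence Search (GES) \cite{C02} and related algorithms walk along certain edges of these polytopes \cite{LRS20}. In \cite{LRS22} they found all edges of $\CIM_G$ for trees and cycles. They asked whether, for denser skeletons, the full set of edges gives substantially shorter routes than edge reversals do, and proposed to study this through the diameter. Restadh \cite{R23} then proved that $\diam\CIM_p\leq 2p-2$, that $\diam\CIM_G\leq|E(G)|$, and that $\diam\CIM_G\leq p-2$ for trees. He conjectured that $\diam\CIM_G=O(p)$ for every $G$.

A greedy search needs more than a small diameter, because each of its steps must raise the score. The general bound for such walks on a $0/1$-polytope is the dimension \cite{N89,BDKS21}, which here is exponential. Since a MEC is determined by the coordinates with $|S|\leq3$, the same arguments give $O(p^3)$.

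The main result of this paper is that the correct order is linear. In Section~\ref{sec: walks} we give a greedy edge-walk that reaches a global optimum of any score on any $\CIM_\fD$ in at most $4p-4$ steps (Theorem~\ref{thm: main}). From the empty DAG it takes at most $p-1$ steps, which cannot be improved (Proposition~\ref{prop: cube}). Restadh's conjecture is a special case. The walk follows a chain of faces, built from a flag of matroids attached to the starting DAG.

In Section~\ref{sec: graph} we drop the requirement that the score increases, and the edge graph of $\CIM_p$ turns out to be much better connected than was known. Its diameter is at most $4$, with equality for $p\geq8$ (Theorem~\ref{thm: diameter}), and the proportion of pairs of vertices that are adjacent tends to $1$ (Theorem~\ref{thm: density}).

In Section~\ref{sec: applications} we return to the question of \cite{LRS22}. Edge reversals can need $p^2/8$ steps on a fixed skeleton, and they can stop at a wrong MEC even for faithful Gaussian data. All our bounds count steps, not running time.

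\subsection{Preliminaries}
\label{subsec: preliminaries}

All DAGs have node set $[p]$, with $p\geq2$. A \emph{source} is a node without parents, and a set of nodes is \emph{ancestral} if it contains the parents of its members. A \emph{v-structure} is an induced subgraph $i\to j\leftarrow k$. We use the following description of Markov equivalence.

\begin{theorem}[\cite{VP90,SHL10}]
\label{thm: equivalence}
For two DAGs $\GG$ and $\HH$ the following are equivalent: they are Markov equivalent; they have the same skeleton and v-structures; $c_\GG=c_\HH$.
\end{theorem}

We call a function of DAGs \emph{affine} if its value at $\DD$ is an affine function of $c_\DD$. A \emph{score} is any affine function. For $T\subseteq[p]$ put
\[
u_\DD(T)\coloneqq|\{i\colon\fa_\DD(i)=T\}|-|\{i\colon\pa_\DD(i)=T\}|.
\]
Up to a sign and a translation this is the standard imset \cite{S05}, and the next lemma is its well-known relation to $c_\DD$ \cite{SHL10}.

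\begin{lemma}
\label{lem: affine}
For $|S|\geq2$ we have $c_\DD(S)=\sum_{T\supseteq S}u_\DD(T)$. Each $u_\DD(T)$ is affine, and for $|T|\geq 2$ it depends only on the values $c_\DD(S)$ with $S\supseteq T$. For every $h\colon2^{[p]}\to\RR$ the function
\[
\langle h,\DD\rangle\coloneqq\sum_{i\in[p]}\bigl(h(\fa_\DD(i))-h(\pa_\DD(i))\bigr)
\]
is affine.
\end{lemma}

\begin{proof}
The sum $\sum_{T\supseteq S}u_\DD(T)$ counts the nodes $i$ with $i\in S\subseteq\fa_\DD(i)$. It equals $c_\DD(S)$, $1$ or $0$ according as $|S|\geq2$, $|S|=1$ or $S=\emptyset$. M\"obius inversion gives the second claim, and $\langle h,\DD\rangle=\sum_Th(T)u_\DD(T)$ gives the third.
\end{proof}

We say that two DAGs are \emph{adjacent} in $\CIM_\fD$ if their imsets span an edge. An edge-walk is \emph{improving} for a score if each step strictly increases it. We use three standard facts about polytopes. A vertex with no improving neighbor is a maximum. The edges of a face are the edges of the polytope that join two vertices of that face. Two distinct vertices are adjacent if and only if no convex representation of their midpoint gives positive weight to a third vertex.

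The last fact gives the following instance of the rhombus criterion of \cite{LRS22,LR23}. Its second part also follows from \cite{XY15}.

\begin{lemma}
\label{lem: exchange}
Let $\GG'$ and $\HH'$ arise from DAGs $\GG$ and $\HH$ by exchanging the two parent sets of one node. If both are acyclic and $c_{\GG'}\notin\{c_\GG,c_\HH\}$, then $\GG$ and $\HH$ are not adjacent in $\CIM_p$. In particular, adjacent DAGs with a common topological order differ in the parent set of exactly one node.
\end{lemma}

\begin{proof}
By \eqref{eq: imset} we have $c_\GG+c_\HH=c_{\GG'}+c_{\HH'}$, which proves the first claim. Suppose $\GG$ and $\HH$ have a common topological order and differ at two nodes. Exchanging at one of these nodes preserves the order, and the skeleton of $\GG'$ differs from those of $\GG$ and $\HH$.
\end{proof}

\subsection{Two examples}
\label{subsec: two examples}

Two faces of $\CIM_p$ will be needed later. The first is a cube, in which an improving walk can be trapped.

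\begin{proposition}
\label{prop: cube}
There is a score for which every improving edge-walk on $\CIM_p$ from the empty DAG to a maximum has $p-1$ steps.
\end{proposition}

\begin{proof}
Give weight $1$ to the coordinates $\{1,j\}$, $2\leq j\leq p$, and weight $-p$ to all others. Let $F$ be the face on which all the other coordinates vanish. It contains every subgraph of the star with edges $1\to j$, so it is the cube $[0,1]^{p-1}$. The empty DAG has score $0$ and every vertex outside $F$ has negative score. Hence an improving walk stays in $F$, and it ends at the opposite corner.
\end{proof}

The second face is a pyramid, whose apex provides a shortcut. For distinct nodes $v,w$, let $\EE_{vw}$ be a DAG in which $v$ and $w$ are sources and every other pair of nodes is joined by an edge. Its imset equals $1$ on all sets except $\{v,w\}$.

\begin{proposition}
\label{prop: pyramid}
If $\fa_\XX(v)=[p]$, then $\XX$ is adjacent in $\CIM_p$ to $\EE_{vw}$ for every $w\neq v$.
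\end{proposition}

\begin{proof}
Let $F$ be the face on which $c(S)=1$ for all $S\neq\{v,w\}$ that contain $v$. It contains $c_\XX$ and $c_{\EE_{vw}}$. Suppose $c_\DD\in F$ and $c_\DD(\{v,w\})=0$. For any other node $i$, the equation $c_\DD(\{v,w,i\})=1$ forces $v\to i\leftarrow w$. For any two other nodes $i,j$, the equation $c_\DD(\{v,w,i,j\})=1$ forces an edge between $i$ and $j$. So $\DD$ is Markov equivalent to $\EE_{vw}$.

All other vertices of $F$, including $c_\XX$, therefore lie in the hyperplane $c(\{v,w\})=1$. Thus $F$ is a pyramid with apex $c_{\EE_{vw}}$, and the apex is adjacent to every other vertex.
\end{proof}

\section{Greedy Edge-Walks}
\label{sec: walks}

In this section we construct short improving walks. The idea is to single out the starting DAG by a sequence of affine constraints, each of which can only be violated by a small amount, and then to release the constraints one at a time.

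\subsection{From Filtrations to Walks}

\begin{definition}[Filtration]
Let $\phi_1,\dots,\phi_m$ be affine functions, and let $V_t$ be the set of all DAGs on which $\phi_1,\dots,\phi_t$ vanish. In particular, $V_0$ consists of all DAGs. The sequence is a \emph{filtration at $\GG$} if $V_m$ is the MEC of $\GG$ and there are integers $r_t$ such that
\[
\phi_t(\DD)\in\{0,1,\dots,r_t\}\qquad\text{for all }\DD\in V_{t-1}.
\]
Its \emph{width} is $r_1+\dots+r_m$, for the smallest such integers.
\end{definition}

Algorithm~\ref{alg: walk} turns a filtration into a walk. At each step it takes the edge with the largest gain in score per unit increase of the current function $\phi_t$.

\begin{algorithm}
\caption{Filtered Greedy CIM}
\label{alg: walk}
\raggedright
\textbf{Input:} a set $\fD$ of DAGs, a score $\sigma$, and a DAG $\GG\in\fD$.\\
\textbf{Output:} a DAG that maximizes $\sigma$ over $\fD$.
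\begin{algorithmic}[1]
\State $\phi_1,\dots,\phi_m\gets$ the filtration at $\GG$ from Proposition~\ref{prop: filtration}
\State $\XX\gets\GG$
\For{$t=m,m-1,\dots,1$}
\While{$\XX$ has a neighbor $\YY\in V_{t-1}$ in $\CIM_\fD$ with $\sigma(\YY)>\sigma(\XX)$}
\State $\XX\gets$ such a neighbor that maximizes $\dfrac{\sigma(\YY)-\sigma(\XX)}{\phi_t(\YY)-\phi_t(\XX)}$
\EndWhile
\EndFor
\State\Return $\XX$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm: main}
Let $\fD$ be any set of DAGs on $[p]$, let $\sigma$ be any score, and let $\GG\in\fD$ have $s$ sources. Algorithm~\ref{alg: walk} follows an improving edge-walk on $\CIM_\fD$ from $c_\GG$ to a global maximum of $\sigma$, and the number of steps is at most
\[
4p-3s-1\leq 4p-4.
\]
\end{theorem}

The theorem follows from Propositions~\ref{prop: walk} and~\ref{prop: filtration}. The first is the parametric simplex method of Gass and Saaty \cite{GS55}, applied along a chain of faces as in \cite{BDKS21,B22}. It is not new, and we prove it for completeness.

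\begin{proposition}
\label{prop: walk}
For any filtration at $\GG$, the loop in Algorithm~\ref{alg: walk} is well defined and ends at a maximum of $\sigma$ on $\CIM_\fD$. The number of steps is at most the width.
\end{proposition}

\begin{proof}
Let $P_t\coloneqq\CIM_{\fD\cap V_t}$. Then $P_t$ is the face of $P_{t-1}$ on which $\phi_t$ is minimal, $P_0=\CIM_\fD$, and $P_m=\{c_\GG\}$. Assume that $\XX$ maximizes $\sigma$ on $P_t$ when round $t$ begins, as it does for $t=m$. Then
\begin{equation}
\label{eq: invariant}
\XX\text{ maximizes }\sigma-\lambda\phi_t\text{ on }P_{t-1}\text{ for some }\lambda>0,
\end{equation}
since any large $\lambda$ will do. We check that each step of the round preserves \eqref{eq: invariant}.

Write $\Delta\sigma$ and $\Delta\phi_t$ for the increments along an edge of $P_{t-1}$ leaving $\XX$, so that $\Delta\sigma\leq\lambda\Delta\phi_t$. Every improving edge then has $\Delta\phi_t>0$, and the largest ratio $\lambda'$ among the improving edges satisfies $0<\lambda'\leq\lambda$. We claim that $\Delta\sigma\leq\lambda'\Delta\phi_t$ for every edge. For improving edges this is the definition of $\lambda'$. For the other edges it is clear if $\Delta\phi_t\geq0$, and it follows from $\lambda\Delta\phi_t\leq\lambda'\Delta\phi_t$ if $\Delta\phi_t<0$. Hence $\XX$ maximizes $\sigma-\lambda'\phi_t$ on $P_{t-1}$, and so does the chosen neighbor.

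Each step raises the integer $\phi_t$, so the round has at most $r_t$ steps. It ends at a vertex with no improving neighbor in $P_{t-1}$, that is, at a maximum of $\sigma$ on $P_{t-1}$. Induction completes the proof.
\end{proof}

\begin{proposition}
\label{prop: filtration}
At every DAG with $s$ sources there is a filtration of width at most $4p-3s-1$.
\end{proposition}

The rest of the section proves this proposition. The filtration has three parts. The first forces the in-degrees to be at least those of $\GG$, up to a permutation. The second forces them to be equal. The third then fixes the coordinates of the imset, from the largest sets downwards.

\subsection{The Matroid Side of a DAG}
\label{subsec: matroids}

Fix $\GG$, and label the nodes so that $1,\dots,p$ is a topological order and the sources are $1,\dots,s$. Choose a real $p\times p$ matrix $\Lambda$ such that $\Lambda_{ji}\neq0$ exactly when $i\in\fa_\GG(j)$, and such that the nonzero entries are algebraically independent over $\mathbb{Q}$. It is triangular with nonzero diagonal, so its rows $\ell_1,\dots,\ell_p$ are linearly independent. For $s\leq k\leq p$ let
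\[
L_k\coloneqq\operatorname{span}(\ell_{k+1},\dots,\ell_p),
\]
a space of dimension $p-k$. For an arbitrary DAG $\DD$ let
\[
J_k(\DD)\coloneqq\{i\in[p]\colon i\in\supp(x)\subseteq\fa_\DD(i)\text{ for some }x\in L_k\}.
\]
We call such an $x$ a \emph{witness} for $i$. Since the spaces $L_k$ are nested, we have
\[
\emptyset=J_p(\DD)\subseteq J_{p-1}(\DD)\subseteq\dots\subseteq J_s(\DD).
\]

\begin{lemma}
\label{lem: matroid}
The function $\alpha_k(\DD)\coloneqq p-k-|J_k(\DD)|$ is affine and nonnegative, and it vanishes at $\GG$. If $s\leq k<p$ and $\alpha_{k+1}(\DD)=0$, then $\alpha_k(\DD)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $h_k(S)$ be the dimension of the space $\{x\in L_k\colon\supp(x)\subseteq S\}$. The space for $\pa_\DD(i)$ is the kernel of $x\mapsto x_i$ on the space for $\fa_\DD(i)$. So $h_k(\fa_\DD(i))-h_k(\pa_\DD(i))$ is $1$ if $i\in J_k(\DD)$ and $0$ otherwise. Thus $|J_k(\DD)|=\langle h_k,\DD\rangle$, which is affine by Lemma~\ref{lem: affine}.

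In a topological order of $\DD$, the last nonzero coordinate of a witness for $i$ is $i$. Witnesses for distinct nodes are therefore linearly independent, and $|J_k(\DD)|\leq\dim L_k=p-k$. In $\GG$, the row $\ell_j$ is a witness for $j$ whenever $j>k$, so $\alpha_k(\GG)=0$. The last claim follows from $J_{k+1}(\DD)\subseteq J_k(\DD)$.
\end{proof}

Here $h_k$ is the nullity function of a matroid, and $\alpha_k\geq0$ is one of the matroid inequalities of \cite{S15,CHS17}. Taken alone, $\alpha_k$ can be as large as $p-k$. We use a whole flag of matroids because each inequality then has slack at most one once the previous one is tight.

The next lemma says that adding later rows to $\ell_k$ cannot make it sparser.

\begin{lemma}
\label{lem: support}
If $s<k\leq p$ and $x\in L_{k-1}\setminus L_k$, then $|\supp(x)|\geq|\fa_\GG(k)|$.
\end{lemma}

\begin{proof}
Write $x=\sum_{j\in R}a_j\ell_j$ with all $a_j\neq0$, so that $\min R=k$. Let $Y\coloneqq\bigcup_{j\in R}\fa_\GG(j)$ and $Z\coloneqq Y\setminus\supp(x)$. The sets $\fa_\GG(k)\subseteq[k]$ and $R\setminus\{k\}$ are disjoint subsets of $Y$, so
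\[
|\supp(x)|=|Y|-|Z|\geq|\fa_\GG(k)|+|R|-1-|Z|.
\]
It remains to show that $|Z|<|R|$.

Suppose not. For $Z'\subseteq Z$ let $N(Z')\coloneqq\{j\in R\colon\fa_\GG(j)\cap Z'\neq\emptyset\}$. Then $Z$ is nonempty and $|N(Z)|\leq|Z|$, so we can choose a minimal nonempty $Z'\subseteq Z$ with $|N(Z')|\leq|Z'|$. Every nonempty proper subset $Z''$ of $Z'$ has $|N(Z'')|>|Z''|$, and $N(Z')\neq\emptyset$ because $Z'\subseteq Y$. It follows that $|N(Z')|=|Z'|$ and that Hall's condition holds. Hence the square submatrix of $\Lambda$ with rows $N(Z')$ and columns $Z'$ has a nonzero term in its determinant. By algebraic independence it is invertible. But for each $i\in Z'$ we have
\[
0=x_i=\sum_{j\in N(Z')}a_j\Lambda_{ji},
\]
and the $a_j$ are nonzero. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem: domination}
If $\alpha_k(\DD)=0$ for all $s\leq k<p$, then there is a permutation $\pi$ of $[p]$ such that $|\fa_\DD(\pi(k))|\geq|\fa_\GG(k)|$ for all $k\in[p]$.
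\end{lemma}

\begin{proof}
For $k>s$, the set $J_{k-1}(\DD)\setminus J_k(\DD)$ consists of one node, which we call $\pi(k)$. It has a witness $x\in L_{k-1}$, and $x\notin L_k$ because $\pi(k)\notin J_k(\DD)$. By Lemma~\ref{lem: support},
\[
|\fa_\DD(\pi(k))|\geq|\supp(x)|\geq|\fa_\GG(k)|.
\]
For $k\leq s$ we have $|\fa_\GG(k)|=1$, so $\pi$ can be completed arbitrarily.
\end{proof}

\begin{example}
Let $\GG$ be a complete DAG. By Lemma~\ref{lem: support}, every nonzero vector of $L_k$ has at least $k+1$ nonzero entries. Since $\dim L_k=p-k$, every set of size $k+1$ is the support of such a vector. So the matroids are uniform, and $J_k(\DD)$ is the set of nodes with at least $k$ parents. The equations $\alpha_{p-1}=0$, $\alpha_{p-2}=0,\dots,\alpha_1=0$ ask for one node with $p-1$ parents, then two with at least $p-2$ parents, and so on. They single out the complete DAGs with width $p-1$, whereas requiring the edges one by one has width $\binom p2$.
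\end{example}

\subsection{The Degree Side of a DAG}

Let $n_k(\DD)$ be the number of nodes of $\DD$ whose family has size $k$. It is affine, since it equals $\langle h,\DD\rangle$ when $h$ is the indicator function of $|S|\geq k$. We abbreviate $n_k\coloneqq n_k(\GG)$, so that $n_1=s$ and $n_{p+1}=0$. Define the affine functions
\begin{align*}
\beta_k(\DD)&\coloneqq n_k-n_k(\DD),&&1\leq k\leq p,\\
\gamma_k(\DD)&\coloneqq\sum_{|S|=k}c_\GG(S)\bigl(1-c_\DD(S)\bigr),&&2\leq k\leq p.
\end{align*}
They are integer-valued and vanish at $\GG$. A priori $\gamma_k$ can be exponentially large, but it is small once the in-degrees and the larger sets are fixed.

\begin{lemma}
\label{lem: levels}
Let $2\leq k\leq p$. Suppose that $\beta_j(\DD)=0$ for all $j$, and that $c_\DD(S)=c_\GG(S)$ whenever $|S|>k$. Then $0\leq\gamma_k(\DD)\leq n_k+n_{k+1}$. If $\gamma_k(\DD)=0$, then $c_\DD(S)=c_\GG(S)$ also for $|S|=k$.
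\end{lemma}

\begin{proof}
By Lemma~\ref{lem: affine}, $u_\DD$ and $u_\GG$ agree on sets of size greater than $k$, and so
\begin{equation}
\label{eq: level}
c_\DD(S)-c_\GG(S)=u_\DD(S)-u_\GG(S)\qquad\text{for }|S|=k.
\end{equation}
The number $\gamma_k(\DD)$ counts the sets $S$ for which this difference is negative. Such a set has $u_\GG(S)>0$ or $u_\DD(S)<0$, so it is a family of $\GG$ or a parent set of $\DD$. There are at most $n_k+n_{k+1}(\DD)=n_k+n_{k+1}$ such sets of size $k$.

We also have $\sum_{|S|=k}u_\DD(S)=n_k(\DD)-n_{k+1}(\DD)$, and likewise for $\GG$. Hence the differences \eqref{eq: level} sum to zero. If none is negative, then all vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: filtration}]
We claim that
\[
\alpha_{p-1},\dots,\alpha_s,\qquad\beta_1,\dots,\beta_p,\qquad\gamma_p,\dots,\gamma_2
\]
is a filtration at $\GG$. All these functions vanish at $\GG$. Since $\alpha_p$ is identically zero, Lemma~\ref{lem: matroid} shows that the first part contributes at most $p-s$ to the width.

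Suppose that the first part and $\beta_1,\dots,\beta_{k-1}$ vanish at $\DD$. By Lemma~\ref{lem: domination}, $\DD$ has at most as many families of size at most $k$ as $\GG$ has. Hence $0\leq\beta_k(\DD)\leq n_k$. Moreover $\beta_1(\DD)\leq n_1-1$, because $\DD$ has a source. The second part thus contributes at most $p-1$.

By Lemma~\ref{lem: levels} and downward induction on $k$, the third part contributes at most $\sum_{k=2}^p(n_k+n_{k+1})\leq2(p-s)$, and a DAG on which all the functions vanish has imset $c_\GG$. The width is at most $(p-s)+(p-1)+2(p-s)=4p-3s-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm: main}. The filtration depends only on $\GG$, and not on $\fD$ or on the score. Its functions can be evaluated at a DAG in polynomial time. Indeed, $p-k-h_k(S)$ is the rank of a submatrix of $\Lambda$, which is the size of a maximum bipartite matching, and by \eqref{eq: imset} each $\gamma_k$ is a signed sum of $O(p^2)$ binomial coefficients.

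\section{The Edge Graph}
\label{sec: graph}

We now allow walks that need not improve a score. We first consider diameters, and then the number of edges of $\CIM_p$.

\subsection{Diameters}

Every vertex is the unique maximum of some score, so Theorem~\ref{thm: main} gives $\diam\CIM_\fD\leq4p-4$. For the diameter alone, an argument in the style of \cite{N89,KO92} gives a better constant.

\begin{proposition}
\label{prop: face diameter}
For every nonempty set $\fD$ of DAGs on $[p]$ we have $\diam\CIM_\fD\leq2p-3$. In particular, $\diam\CIM_G\leq2p-3$ for every graph $G$ on $[p]$.
\end{proposition}

\begin{proof}
Start with two DAGs $\XX,\YY\in\fD$ and the face $F=\CIM_\fD$. We process the sets $T$ with $|T|\geq2$ in order of decreasing size, keeping $c_\XX,c_\YY\in F$ and keeping all processed coordinates constant on $F$. When we reach $T$, the difference $c(T)-u(T)$ is constant on $F$ by Lemma~\ref{lem: affine}.

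If $c_\XX(T)\neq c_\YY(T)$, then one of $u_\XX(T)$ and $u_\YY(T)$ is nonzero, say the first. As $c(T)$ takes only two values on vertices, $\YY$ has a neighbor in $F$ that agrees with $\XX$ at $T$, and we move $\YY$ there. Whether or not a step was taken, we then replace $F$ by its face $c(T)=c_\XX(T)$.

At the end, $F$ is a single vertex $c_\ZZ$. Each step was taken at a different set $T$ with $|T|\geq2$ and $u_\ZZ(T)\neq0$. Among the sets of size at least two, $\ZZ$ has at most $p-1$ families and at most $p-2$ parent sets.
\end{proof}

The order is correct for faces, since $\diam\CIM_G\geq\lfloor(p-1)/2\rfloor$ when $G$ is a path \cite{R23}. The whole polytope behaves differently.

\begin{theorem}
\label{thm: diameter}
The diameter of $\CIM_p$ is at most $4$, and it equals $4$ for all $p\geq8$.
\end{theorem}

\begin{proof}
A vertex with $c([p])=0$ does not maximize this coordinate, so it has a neighbor with $c([p])=1$. It is therefore enough for the upper bound to find a common neighbor of any two DAGs with $\fa_\XX(v)=\fa_\YY(w)=[p]$. By Proposition~\ref{prop: pyramid} we can take $\EE_{vw}$ if $v\neq w$, and $\EE_{vv'}$ for any $v'\neq v$ if $v=w$.

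For the lower bound, let $\MM$ consist of four disjoint edges and $p-8$ isolated nodes. Let $c_\SSS$ be equal or adjacent to the imset of the empty DAG, and let $c_\XX$ be equal or adjacent to $c_\MM$. We show that $c_\SSS$ and $c_\XX$ are neither equal nor adjacent.

By Lemma~\ref{lem: exchange}, there is a node $v$ such that all other nodes are sources of $\SSS$. All orientations of $\MM$ are Markov equivalent, so we may orient $\MM$ along a topological order of $\XX$. By the same lemma, $\XX$ and $\MM$ then differ in at most one parent set. So at least three edges $a\to b$ of $\MM$ satisfy $\pa_\XX(b)=\{a\}$. Two of these, $a\to b$ and $a'\to b'$, avoid $v$. Neither pair is joined in $\SSS$, so $c_\SSS\neq c_\XX$.

Now exchange the parent sets of $b$. This deletes $a\to b$ from $\XX$ and adds it to $\SSS$. The resulting graph $\SSS'$ is acyclic, since its sources followed by the remaining nodes among $b,v$, in this order, form a topological order. Unlike $\SSS$ it joins $a$ and $b$, and unlike $\XX$ it does not join $a'$ and $b'$. By Lemma~\ref{lem: exchange}, $\SSS$ and $\XX$ are not adjacent.
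\end{proof}

\subsection{Almost All Pairs}

Adding, deleting or reversing an edge changes a DAG only locally. A typical edge of $\CIM_p$ is of a different kind, since it joins two unrelated DAGs.

\begin{theorem}
\label{thm: density}
The proportion of pairs of vertices of $\CIM_p$ that are adjacent tends to $1$ as $p\to\infty$.
\end{theorem}

We first give a sufficient condition for adjacency, and then verify it for random DAGs.

\begin{proposition}
\label{prop: criterion}
Let $\GG$ and $\HH$ be DAGs, and let $U$ and $W$ be disjoint proper subsets of $[p]$ that are ancestral in $\GG$ and in $\HH$, respectively. Assume the following.
\begin{enumerate}
\item For $j\notin U$, the set $\pa_\GG(j)$ lies in no family of $\HH$, and in no family of $\GG$ other than $\fa_\GG(j)$. The same holds with $(\GG,U)$ and $(\HH,W)$ interchanged.
\item The following bipartite graph $\Gamma$ is connected. Its vertices are $g_j$ for $j\notin U$ and $h_i$ for $i\notin W$. It joins $g_j$ to $h_i$ if $i=j$, or if $i\to j\in\GG$ and $j\to i\in\HH$.
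\end{enumerate}
Then $\GG$ and $\HH$ are adjacent in $\CIM_p$.
\end{proposition}

\begin{proof}
View a convex representation of $(c_\GG+c_\HH)/2$ as a random DAG $\DD$ whose imset has this expectation, and ignore outcomes of probability zero. We must show that $c_\DD\in\{c_\GG,c_\HH\}$. Since $c_\DD\leq\max(c_\GG,c_\HH)$, every family of $\DD$ lies in a family of $\GG$ or of $\HH$.

Identify $g_j$ with the event $\pa_\DD(j)=\pa_\GG(j)$, and $h_i$ with the event $\pa_\DD(i)=\pa_\HH(i)$. Fix $j\notin U$ and put $T\coloneqq\pa_\GG(j)$. By (1) we have $u_\GG(T)=-1$ and $u_\HH(T)=0$. So $c_\GG\neq c_\HH$, and $u_\DD(T)$ has expectation $-1/2$. If $\pa_\DD(i)=T$, then $T\cup\{i\}$ lies in a family of $\GG$ or $\HH$, and (1) forces $i=j$. Thus $u_\DD(T)\geq-1$ on $g_j$, and $u_\DD(T)\geq0$ otherwise. It follows that $g_j$ has probability at least $1/2$. By symmetry, so does each $h_i$.

Events that are joined in $\Gamma$ are disjoint, by (1) if $i=j$ and by acyclicity otherwise. Hence they are complementary. By (2), all the $g_j$ equal one event $\Omega$ of probability $1/2$, and all the $h_i$ equal its complement.

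Outside $\Omega$, the DAGs $\DD$ and $\HH$ induce the same graph on $U$, because $U\cap W=\emptyset$. For $S\subseteq U$, the expectation of $c_\DD(S)$ given $\Omega$ is therefore $c_\GG(S)$. As this is $0$ or $1$, we get $c_\DD(S)=c_\GG(S)$ on $\Omega$. In particular, on $\Omega$ the DAGs $\DD$ and $\GG$ have equally many edges inside $U$, and the same parent sets outside $U$. So $\DD$ has at least as many edges as $\GG$, with equality only if $U$ is ancestral in $\DD$.

The symmetric statement holds outside $\Omega$. The number of edges is affine, so equality holds in both cases. On $\Omega$, formula \eqref{eq: imset} now gives $c_\DD(S)=c_\GG(S)$ also for $S\not\subseteq U$, since only nodes outside $U$ can contribute. Thus $c_\DD=c_\GG$ on $\Omega$, and likewise $c_\DD=c_\HH$ outside $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: density}]
Steinsky \cite{St04} proved that the proportion of DAGs on $[p]$ that are alone in their MEC tends to a positive constant. So the number of vertices of $\CIM_p$ is at least a constant times the number of DAGs. It therefore suffices to show that two independent uniformly random DAGs $\GG$ and $\HH$ are adjacent with probability tending to $1$, abbreviated whp. Let $p$ be large, and put $b\coloneqq\lceil4\log_2p\rceil$ and $m\coloneqq\lfloor p^{1/3}\rfloor$.

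\textbf{Step I, layers:} Split a DAG into layers by repeatedly removing all sources. Given the layers, the nodes outside the first layer choose their parent sets independently, each uniformly among the subsets of the earlier layers that meet the preceding layer (see, for example, \cite{KM15}).

If a fixed set of $b$ nodes lies in one layer, it spans no edge, and we can add any set of edges $i\to j$ with $i<j$ inside it without creating a cycle. All DAGs obtained in this way are distinct, so the event has probability at most $2^{-\binom b2}$. Since $p^b2^{-\binom b2}\to0$, whp all layers of $\GG$ and $\HH$ have fewer than $b$ nodes.

\textbf{Step II, positions:} List the nodes layer by layer, breaking ties uniformly at random. Let $x(i)$ and $y(i)$ be the positions of $i$ for $\GG$ and $\HH$. By symmetry, $x$ and $y$ are independent uniform permutations. The expected number of nodes with $x,y\leq m$ or with $x,y>p-m$ is $2m^2/p$, so whp there are none. Then
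\[
U\coloneqq\{x\leq m\}\qquad\text{and}\qquad W\coloneqq\{y\leq m\}
\]
are disjoint, and they are ancestral in $\GG$ and $\HH$, respectively. Put
\begin{align*}
A&\coloneqq\{x\leq \tfrac p3,\ y\geq\tfrac{2p}3\},&A'&\coloneqq A\cap\{x\leq \tfrac m2\},&A''&\coloneqq A\cap\{y>p-\tfrac m2\},\\
B&\coloneqq\{y\leq \tfrac p3,\ x\geq\tfrac{2p}3\},&B'&\coloneqq B\cap\{y\leq \tfrac m2\},&B''&\coloneqq B\cap\{x>p-\tfrac m2\}.
\end{align*}
The sizes of these sets are hypergeometric, with means asymptotic to $p/9$ for $A,B$ and to $m/6$ for the others. By Chebyshev's inequality, whp they are at least $p/10$ and $m/10$, respectively.

From now on we condition on layers and positions with all these properties. Nodes whose positions differ by at least $2b$ are at least two layers apart. Hence $i\to j\in\GG$ has probability $1/2$ whenever $x(j)-x(i)\geq2b$, the same holds for $\HH$ and $y$, and all these events are independent.

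\textbf{Step III, condition (1):} Fix $j\notin U$, and consider either $\fa_\GG(i)$ with $i\neq j$ or $\fa_\HH(i)$. Among the nodes $d$ with $x(d)\leq m/2$, discard the at most $4b$ whose position, in the DAG under consideration, is within less than $2b$ of that of $i$. Each remaining $d$ lies in $\pa_\GG(j)$ and outside the family with probability at least $1/4$, independently. So the family contains $\pa_\GG(j)$ with probability at most $(3/4)^{\lfloor m/2\rfloor-4b}$. By a union bound over $O(p^2)$ pairs, and by symmetry, (1) holds whp.

\textbf{Step IV, condition (2):} Write $i\prec j$ if $x(j)-x(i)\geq2b$ and $y(i)-y(j)\geq2b$. For such pairs with $j\notin U$ and $i\notin W$, the edges $g_jh_i$ of $\Gamma$ are present independently with probability $1/4$. We have $i\prec j$ for all $i\in A$ and $j\in B$. So the vertices $h_i$, $i\in A$, and $g_j$, $j\in B$, span a random bipartite graph with sides of linear size, which is connected whp. Call it the core. By Step II, every node $z$ falls under at least one of four cases.
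\begin{itemize}
\item If $x(z)>m$ and $y(z)\leq p/2$, then $i\prec z$ for all $i\in A'$.
\item If $y(z)>m$ and $x(z)\leq p/2$, then $z\prec j$ for all $j\in B'$.
\item If $x(z),y(z)>p/2$ and $y(z)\leq p-m$, then $i\prec z$ for all $i\in A''$.
\item If $x(z),y(z)>p/2$ and $x(z)\leq p-m$, then $z\prec j$ for all $j\in B''$.
\end{itemize}
In the first and third cases $g_z$ exists, and in the other two $h_z$ exists. This vertex has a neighbor in the core except with probability at most $(3/4)^{m/10}$. When both $g_z$ and $h_z$ exist they are joined to each other. A union bound over $z$ shows that $\Gamma$ is connected whp, and Proposition~\ref{prop: criterion} applies.
\end{proof}

\section{Applications}
\label{sec: applications}

With the BIC as score, Theorem~\ref{thm: main} says that a greedy edge-walk finds a BIC-optimal MEC in $O(p)$ steps for every data set. This remains true when the search is restricted by a skeleton, an in-degree bound, or any other background knowledge. We close by comparing this with the moves used in practice.

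The moves of GES add or delete one edge, so they need $\binom p2$ steps to pass from the empty DAG to a complete one. For a fixed skeleton $G$, call a move \emph{local} if, for some edge $i-j$ of $G$, it changes the imset only on sets that contain both $i$ and $j$. Reversing an edge in any DAG of the current MEC is a local move. So are the turn pairs of \cite{LRS20}, by their definition. Together with Theorem~\ref{thm: main}, the next proposition answers the question of \cite{LRS22}: the full edge set can shorten a route by a factor of order $p$.

\begin{proposition}
Let $G$ be the complete bipartite graph with two sides of size $m\geq2$, and let $p=2m$. There are two vertices of $\CIM_G$ that cannot be joined by fewer than $p^2/8$ local moves.
\end{proposition}

\begin{proof}
Direct all edges from left to right, or all from right to left. The number of v-structures centered on the right side is $m\binom m2$ in the first DAG and $0$ in the second. A local move changes this number by at most $m-1$, so at least $m^2/2$ moves are needed.
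\end{proof}

If local moves must also improve the score, they may not reach the optimum at all. A related failure of GES restricted to the true skeleton was found in \cite{NHM18}.

\begin{example}
Let $G$ be the complete graph on $[4]$ without the edge $1-2$. It has four MECs $\KK_C$, one for each $C\subseteq\{3,4\}$, where $\KK_C$ has the v-structures $1\to i\leftarrow2$ for $i\in\{3,4\}\setminus C$. The imsets of $\KK_\emptyset$ and $\KK_{\{3,4\}}$ differ on $\{1,2,3\}$ and on $\{1,2,4\}$, so no local move joins them. For a Gaussian sample of size $n$, the BIC of $\KK_C$ is $\frac n2\log(1-\hat\rho_{12|C}^{\,2})$ plus a term independent of $C$, where $\hat\rho_{12|C}$ is the sample partial correlation.

Let $X_1,X_2,\varepsilon_3,\varepsilon_4$ be independent standard normal variables, and put
\[
X_3=X_1+X_2+\varepsilon_3,\qquad X_4=X_1-X_2+\varepsilon_4.
\]
Then $\rho_{12|3}=-1/2$, $\rho_{12|4}=1/2$ and $\rho_{12|34}=0$. Faithful parameters are dense in a linear Gaussian DAG model \cite{SGS00}. So a small perturbation gives a distribution faithful to $\KK_\emptyset$ with
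\[
0=\rho_{12}<|\rho_{12|34}|<\min\left(|\rho_{12|3}|,|\rho_{12|4}|\right).
\]
With probability tending to $1$ as $n\to\infty$, the optimum is $\KK_\emptyset$, but no local move improves on $\KK_{\{3,4\}}$. Hence the consistency of skeletal greedy CIM stated in Section~4.1 of the preprint \cite{LRS22} does not hold for every initial DAG.
\end{example}

The short walks come at a price. Maximizing a score over all DAGs is NP-hard \cite{C96}, and by Theorem~\ref{thm: density} a typical vertex has almost all other vertices as neighbors, so we do not claim that a single step of Algorithm~\ref{alg: walk} is cheap. Theorem~\ref{thm: main} shows that any superpolynomial cost lies in finding the next edge, since the walk itself is short.

Two numerical questions remain. The worst-case length of a shortest improving walk to an optimum of $\CIM_p$ lies between $p-1$ and $4p-4$, and we do not know the exact constant. Also, $\diam\CIM_p=p-1$ for $p\leq4$ \cite{R23}, and our lower bound does not cover $p=5,6,7$.

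\end{document}
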